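# Parallel Laplacian Growth: dimension two and the sharp lower bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations had suggested that patterns grown layer by layer with iterated conformal maps have a dimension that rises with the coverage $\mathcal C$ of a layer, reaching 1.85 and possibly 2. We treat these models analytically, with particles of size proportional to $|\nabla P|^{\beta/2}$ and the field $\nabla P$ read at the top of each particle. For $\beta\le0$, which includes the fixed size particles of Diffusion Limited Aggregation, we prove that the dimension is exactly 2 for every $\mathcal C>0$ and every itinerary. For $0<\beta\le2$ we prove a lower bound that does not involve $\mathcal C$, and we show that it is optimal. For Laplacian Growth ($\beta=2$) it equals $2-4/(6+5\gamma)$, where $\gamma$ is the exponent with which the growth step is inflated. Every dimension between this value and 2 occurs at full coverage if the layer thickness may carry an arbitrarily small relative error.

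---

In Laplacian Growth a planar domain expands with normal velocity $|\nabla P|$, where $P$ is harmonic outside the domain, vanishes on its boundary and carries a fixed flux to infinity. The interface can form cusps in finite time [1], so a short-distance cutoff is needed. Diffusion Limited Aggregation (DLA) [2] is driven by the same field but adds particles of fixed size one at a time. Its measured dimension is about 1.713 [3].

Barra, Davidovitch, Levermann and Procaccia [4] proposed that growing whole layers changes the universality class. They covered a fraction $\mathcal C$ of the harmonic measure with non-overlapping particles before each update of the field. They measured $D=1.37$, $1.75$ and $1.85$ at $\mathcal C=0.1$, $0.3$ and $0.6$, and inferred $D>1.85$ for Laplacian Growth.

Reference [5] added the size exponent $\beta$. Hentschel, Levermann and Procaccia [6] then argued heuristically that the $(\beta,\mathcal C)$ plane has a region with $D=2$. They left two problems open: whether $D=2$ on the whole line $\beta=0$, $\mathcal C>0$, and whether $D=2$ at $\beta=2$, $\mathcal C=1$. Later simulations at full coverage gave about 1.7 [7], and experiments on viscous fingers favored the DLA class [8]. The rigorous bounds known to us concern related models: $D\ge3/2$ for DLA [9] and its conformal analogues [10], and an extension to dielectric breakdown [11].

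The aim of this Letter is to determine, with proofs, what the rules of layer growth imply about $D$. We answer the first problem affirmatively. For the second we find the exact range that the rules allow.

We use iterated conformal maps [12]. The cluster $K_n$ after $n$ layers is a continuum that contains the origin and has connected complement. Let $\Phi_n(w)=F_nw+O(1)$, with $F_n>0$, map $|w|>1$ onto this complement, and put
$$f_n(\zeta)=\Phi_n(e^\zeta),\qquad \zeta=x+i\theta,\quad x>0 .$$
Then $P=x$ and $|\nabla P|=1/|f_n'|$. Let $S_n$ be the area of $K_n$ and $R_n=\max_{K_n}|z|$. As in [4], the dimension is the exponent in $S_n\sim F_n^D$.

A layer consists of finitely many bumps $\{\theta\in I_k,\ 0<x\le T_k(\theta)\}$. Here $I_k=[\theta_k-\epsilon_k,\theta_k+\epsilon_k]$, $0<\epsilon_k\le1$, and $T_k\ge0$ is continuous. Adding their images under $f_n$ to $K_n$ gives $K_{n+1}$. Fix $\mathcal C\in(0,1]$, $M\ge1$ and $\beta\in(-2,2]$, and write $\eta=\beta/2$. We impose three rules.

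1. *Coverage.* The arcs $I_k$ have disjoint interiors, and $\sum_k\epsilon_k\ge\pi\mathcal C$.
2. *Shape.* $T_k\le M\epsilon_k$ on $I_k$, and $T_k\ge\epsilon_k/M$ on the middle half of $I_k$.
3. *Size.* For a step parameter $a_n>0$,
$$a_n/M\le\epsilon_k\,|f_n'(\epsilon_k+i\theta_k)|^{1+\eta}\le Ma_n .\tag{1}$$

The itinerary $\{\theta_k\}$ is otherwise arbitrary. Semicircles satisfy rule 2 with $M=2/\sqrt3$. The physical size of a bump is $\ell_k=\epsilon_k|f_n'(\epsilon_k+i\theta_k)|$, so rule 3 says that $\ell_k$ is comparable to $a_n|\nabla P|^{\beta/2}$.

With $\epsilon_k=\sqrt{\lambda_k}$ these are the rules of [4–6], with two changes. The bumps of a layer are attached simultaneously, not by successive compositions. The field is read at the top of a bump instead of at its foot, in the spirit of [10], which keeps the actual size comparable to the prescribed one.

If $m_n\ge1$ is the number of particles in $K_n$, the step is inflated according to
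$$a_n^2=\lambda_0m_n^{\gamma},\qquad\gamma\ge0 .\tag{2}$$
Reference [4] has $\beta=2$ and $\gamma=1$, and a fixed step is $\gamma=0$. The dimensionless step is $\delta_n=a_n/F_n^{1+\eta}$.

**Theorem 1.** *Let $-2<\beta\le0$. For any steps $a_n$ and any itinerary, once $R_n\ge2R_0$,*
$$c\,\mathcal C^{4/(2+\beta)}F_n^2\le S_n\le\pi F_n^2 ,$$
*where $c>0$ depends only on $\beta$ and $M$. If $\inf a_n>0$, then $F_n\to\infty$ and $D=2$.*

**Theorem 2.** *Let $0<\beta\le2$. Let $a_n$ be given by (2), possibly capped so that $\delta_n$ does not exceed a fixed constant. For every $\mathcal C>0$ and every itinerary, $F_n\to\infty$ and*
$$\liminf_{n\to\infty}\frac{\log S_n}{\log F_n}\ \ge\ D_*:=2-\frac{\beta(2+\beta)}{8+2\beta+\gamma(8+\beta)} .\tag{3}$$

**Theorem 3.** *Let $0<\beta\le2$ and $D_*<D<2$. There are a constant $M$, a seed (counted as $m_0$ particles) and a growth obeying (2) with $\mathcal C=1$, for which $F_n\to\infty$ and $S_n/F_n^D$ stays between two positive constants. For $\beta=2$ any $M>1$ will do, and the lower bound of rule 2 then holds on the whole of each arc.*

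We write $A\lesssim B$ for $A\le\text{const}\cdot B$, and $A\asymp B$ when also $B\lesssim A$. Through the proof of Theorem 1 the constants depend only on $\beta$ and $M$. Afterwards they may depend on all fixed parameters.

We need the following classical facts about univalent functions [13]:
$$F\le R\le4F,\qquad S\le\pi F^2,\qquad |\Phi'(w)|\ge F(1-|w|^{-2}),\qquad \Big|\frac{w\Phi''}{\Phi'}\Big|\le\frac6{|w|^2-1}.$$
In terms of the harmonic function $u(\zeta)=\log|\Phi'(e^\zeta)/F|$, they give
$$|f'|=Fe^{x+u}\ge2Fx,\qquad|\nabla u|\le\frac6{e^{2x}-1}\le\frac3x .\tag{4}$$
Hence $|f'|\asymp\ell_k/\epsilon_k$ on the rectangle $\epsilon_k/2M\le x\le M\epsilon_k$, $\theta\in I_k$. Rule 3 can be rewritten as
$$(\ell_k/F_n)^{1+\eta}\asymp\delta_n\epsilon_k^{\eta}.\tag{5}$$

The rules can be met with exactly sized semicircles. If the seed is a disc, $f_n$ is analytic with $f_n'\neq0$ on $x=0$, apart from finitely many points. At any other point $\theta$, the quantity $\epsilon|f_n'(\epsilon+i\theta+i\epsilon)|^{1+\eta}$ tends to 0 with $\epsilon$, and by (4) it exceeds $a_n$ at $\epsilon=\delta_n^{1/(2+\eta)}$. So an exactly sized bump starts at $\theta$. Laying such bumps side by side, and skipping small neighborhoods of the exceptional points, reaches any given $\mathcal C<1$ when $\delta_n$ is small.

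We first estimate the effect of one layer. Put $q=\min\{1,2/(2+\eta)\}$.

**Lemma 1.** *Each layer satisfies*
$$S_{n+1}-S_n\gtrsim\sum_k\ell_k^2,\qquad\log\frac{F_{n+1}}{F_n}\gtrsim\sum_k\epsilon_k^2,\tag{6}$$
$$R_{n+1}\le e^MR_n,\qquad R_{n+1}-R_n\lesssim F_n\delta_n^{\,q}.\tag{7}$$

*Proof.* For the area, integrate $|f_n'|^2$ over $\epsilon_k/2M\le x\le\epsilon_k/M$ above the middle half of $I_k$.

In the $w$-plane, the unit disc together with the bumps has Laplace radius $F_{n+1}/F_n$ and area at least $\pi+\sum\epsilon_k^2/M$. Apply $S\le\pi F^2$ to this set. Since $\sum\epsilon_k^2\le\pi$, the second part of (6) follows.

Now let a point $z$ of the $k$th particle have $|z|=R_n+d$ with $d>0$. Comparison with the disc of radius $R_n$ gives
$$\log(|z|/R_n)\le P(z)\le M\epsilon_k.$$
This proves the first part of (7), and also $d\lesssim F_n\epsilon_k$.

We next show that $d\lesssim\ell_k$. We have $P(z)=\int\log|z-z'|\,d\omega(z')-\log F_n$, where $\omega$ is the harmonic measure on $K_n$. So $\nabla P$ has a positive radial component outside the disc of radius $R_n$, and the field line through $z$ moves outward. It reaches the level $x=M\epsilon_k$ at a point $z_1$ whose distance from $K_n$ is at least $d$. Since $P$ is positive and harmonic in the disc of radius $d$ about $z_1$, we have $|\nabla P(z_1)|\le2M\epsilon_k/d$. As $|\nabla P(z_1)|\asymp\epsilon_k/\ell_k$, this gives $d\lesssim\ell_k$.

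If $\eta\le0$, these two bounds on $d$ and (5) give $(d/F_n)^{1+\eta}\lesssim\delta_n(d/F_n)^\eta$, that is, $d\lesssim F_n\delta_n$. If $\eta>0$, then (4) gives $\ell_k\ge2F_n\epsilon_k^2$. Then (5) gives first $\epsilon_k\lesssim\delta_n^{1/(2+\eta)}$ and next $\ell_k\lesssim F_n\delta_n^{2/(2+\eta)}$. ∎

The proof of Theorem 1 compares the speed of the outermost tip with the growth of $F_n$. This comparison goes back to the electrostatic relation of Halsey [14], and it is used in [6,11]. Reference [6] had to assume that layer averages scale like harmonic averages and that the tip is hit regularly. Neither assumption is needed here.

*Proof of Theorem 1.* By (5), a bump of layer $i$ satisfies
$$\delta_i\epsilon_k\asymp(\ell_k/F_i)^{1+\eta}\epsilon_k^{1-\eta}.$$
Sum over all bumps of the layers $j\le i<n$, and use rule 1, Hölder's inequality and (6). For every $\eta\in(-1,1]$ this gives
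$$\mathcal C\sum_{i=j}^{n-1}\delta_i\lesssim\Big(\frac{S_n}{F_j^2}\Big)^{(1+\eta)/2}\Big(\log\frac{F_n}{F_j}\Big)^{(1-\eta)/2}.\tag{8}$$
If $\inf a_n>0$ and $F_n$ were bounded, the left side with $j=0$ would diverge while the right side stayed bounded. Hence $F_n\to\infty$ in that case.

Now let $j$ be the last index with $R_j\le R_n/2$. By (7), $F_i\asymp F_n$ for $j\le i\le n$. Summing the second part of (7) over these layers gives
$$\sum_{i=j}^{n-1}\delta_i^{\,q}\gtrsim1 .\tag{9}$$
For $\beta\le0$ we have $q=1$. Then (8) and (9) give $\mathcal C\lesssim(S_n/F_n^2)^{(1+\eta)/2}$, which is the claim. ∎

For $\beta>0$ we also need the size of a typical bump. This comes from Makarov's estimate that $u$ has logarithmic variance [15]. Losev and Smirnov [11] used his theorem in a similar role for serial growth.

**Lemma 2.** *Let $0<\beta\le2$ and $X=A\sqrt{\log(2+1/\delta_n)}$, where $A=A(M,\mathcal C)$ is large enough. The number $p_n$ of bumps in the layer and the added area satisfy*
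$$p_n\gtrsim e^{-X}/\delta_n,\qquad S_{n+1}-S_n\gtrsim e^{-X}\delta_nF_n^2 .$$

*Proof.* Drop the index $n$ and put $J(x)=\int_0^{2\pi}u(x+i\theta)^2d\theta$. Then $J''=2\int|\nabla u|^2d\theta$, and $J$ and $J'$ decay exponentially at infinity. By (4),
$$J(\delta)=\int_\delta^\infty(x-\delta)J''(x)\,dx\lesssim\log(2+1/\delta).$$
By the Hardy–Littlewood maximal theorem, the function $U(\theta)=\sup_{x\ge\delta}|u(x+i\theta)|$ satisfies $\int U^2d\theta\lesssim J(\delta)$.

Consider a bump with $\epsilon_k>\delta e^X$. By (1), $u(\epsilon_k+i\theta_k)\le-(X-\log M)/2$. By (4), $u(\epsilon_k+i\theta)$ differs from this value by at most 3 on $I_k$. For large $A$ we therefore have $U\ge X/4$ on $I_k$. By Chebyshev's inequality all such arcs have total length $\lesssim A^{-2}$, which is less than $\pi\mathcal C$ for large $A$.

The bumps with $\epsilon_k\le\delta e^X$ thus have $\sum\epsilon_k\ge\pi\mathcal C/2$, which bounds $p_n$. For each of them (5) gives
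$$\ell_k^2/F^2\asymp\delta\epsilon_k\,(\delta/\epsilon_k)^{(1-\eta)/(1+\eta)}\ge e^{-X}\delta\epsilon_k .$$
Summing and using (6) bounds the area. ∎

*Proof of Theorem 2.* The steps are bounded below, so $F=F_n\to\infty$ by (8). Consider the layers $j\le i<n$ that appear in (9). They have $\delta_i\gtrsim F^{-2}$, so $e^X=F^{o(1)}$ uniformly in Lemma 2. Fix
$$y>y_*:=\frac{1+\eta}{1+\gamma(1+q)/2},$$
and call a layer *fine* if $\delta_i<F^{-y}$. For large $F$, fine layers are not affected by the cap.

Suppose that the fine layers carry at least half of the sum (9). Then their number is $\gtrsim F^{yq}$, and by Lemma 2 each contains at least $F^{y-o(1)}$ particles. The last fine layer therefore starts with $m_i\ge F^{y(1+q)-o(1)}$. By (2) it has
$$\delta_i\ge F^{\gamma y(1+q)/2-1-\eta-o(1)} .$$
Since $y>y_*$, this exceeds $F^{-y}$ for large $F$, a contradiction.

So the other layers carry at least half of (9), and for them $\delta_i\ge F^{-y(1-q)}\delta_i^q$. Lemma 2 now gives $S_n\ge F^{2-y(1-q)-o(1)}$. Let $y\downarrow y_*$. With $q=2/(2+\eta)$,
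$$y_*(1-q)=\frac{2\eta(1+\eta)}{2(2+\eta)+\gamma(4+\eta)}=2-D_* .\qquad∎\tag{10}$$

To show that (3) is optimal we grow a slender pattern whose width is a smaller power of time than its length. It is a modification of the classical expanding ellipse [16].

*Proof of Theorem 3.* We construct a family of shapes, cut it into layers, and check that the construction is compatible with (2). The parameter $r$ is large, and all $o(1)$ terms are uniform in $\theta$ as $r\to\infty$.

*The shapes.* Put $b=D-1$, which lies in $(0,1)$ because $D_*\ge4/3$. With a constant $B$ fixed below, put
$$\mu=r^{D-2},\qquad\tau=(B\mu)^{1/\eta},\qquad\rho=|\sin\theta|+\tau,$$
and define
$$g_r(\zeta)=r\,[2\cosh\zeta+\mu G(\zeta)],\qquad G(\zeta)=H(\zeta+\tau),\qquad H(\zeta)=e^\zeta(1-e^{-2\zeta})^{2-\eta}.$$
The function $G$ is real on the positive real axis and satisfies $G(\zeta+i\pi)=-G(\zeta)$, so it suffices to consider $0\le\theta\le\pi/2$. In the disc $|\zeta-i\theta|\le\rho/2$ it is analytic, and
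$$|G|\lesssim1,\qquad|G'|\lesssim\rho^{1-\eta},\qquad|G''|\lesssim\rho^{-\eta},\tag{11}$$
with constants independent of $B$. We claim that
$$\operatorname{Im}G(i\theta)>0\ \ (0<\theta<\pi),\qquad L(\theta):=\cos\theta\,\operatorname{Re}G'(i\theta)+b\sin\theta\,\operatorname{Im}G(i\theta)\asymp\rho^{1-\eta}.\tag{12}$$

Near the origin, $H'(\zeta)=(4-2\eta)(2\zeta)^{1-\eta}(1+O(\zeta))$, and $|\arg\zeta^{1-\eta}|\le(1-\eta)\pi/2$ when $\operatorname{Re}\zeta>0$. Hence $\partial_\theta\operatorname{Im}G=\operatorname{Re}G'\asymp\rho^{1-\eta}$ on a small fixed interval $[0,\theta_0]$, which gives (12) there. On $[\theta_0,\pi/2]$, $G$ converges to $H$ in $C^1$, and
$$\operatorname{Im}H(i\theta)=(2\sin\theta)^{2-\eta}\cos[(1-\eta)(\pi/2-\theta)]$$
is positive and nondecreasing. This proves (12).

Since $G'(0)$ is real, (11) gives $\mu|\operatorname{Im}G'(i\theta)|\lesssim|\sin\theta|/B$. Fix $B$ so large that
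$$-\partial_\theta\operatorname{Re}g_r(i\theta)=\operatorname{Im}g_r'(i\theta)\asymp r\sin\theta\qquad(0<\theta<\pi).$$
Together with (12), this shows that $g_r(i\theta)$ traces a positively oriented Jordan curve around the origin. By the argument principle, $g_r(\log w)$ maps $|w|>1$ conformally onto its exterior. The enclosed set $K(r)$ has $F\asymp r$ and $S\asymp r^2\mu=r^D$.

On $x=0$, direct differentiation using $r\,\partial_r\tau=O(\tau)$ gives
$$W:=\operatorname{Re}\big(\partial_rg_r\,\overline{g_r'}\big)=2r\mu\,[L+O((\tau+\mu)\rho^{1-\eta})]=2r\mu L\,(1+o(1)).\tag{13}$$
From (11) we also get
$$|\partial_rg_r|\lesssim1,\qquad|\partial_r^2g_r|\lesssim1/r,\qquad|\partial_rg_r'|\lesssim\rho,\qquad|g_r''|\lesssim r,\qquad|g_r'|\lesssim r\rho .$$
On $x=0$ we have $|g_r'|\gtrsim W\gtrsim r\tau$ and $|g_r'|\gtrsim r|\sin\theta|$. Thus $|g_r'|\asymp r\rho$ there.

*The layers.* Given a step $a$, write $\delta=a/r^{1+\eta}$ and assume for now that
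$$t:=\delta/\tau^{2+\eta}=o(1).\tag{14}$$
Advance $r$ by $h=a/(2r^\eta\mu)$, so that $h/r\asymp t\tau^2$.

We solve $g_r(\zeta)=g_{r+h}(i\theta)$ for $\zeta$ near $i\theta$. The map $g_r$ is invertible on a disc of radius $\asymp\rho$ about $i\theta$, because $|g_r''/g_r'|\lesssim1/\rho$ there. The image of this disc contains a disc of radius $\asymp r\rho^2\gg h$ about $g_r(i\theta)$. Taylor's formula gives
$$\zeta=i\theta+h\,\frac{\partial_rg_r}{g_r'}+O\Big(\frac{h^2}{r^2\rho^3}\Big),\qquad\frac{d\zeta}{d\theta}=i\,(1+O(t)).$$
The real part of the middle term is $hW/|g_r'|^2\asymp\delta\rho^{-1-\eta}$. The ratio of the error to this quantity is $\lesssim\delta\rho^{\eta-2}/\mu^2\lesssim t$. Also $|\zeta-i\theta|\lesssim t\rho$, and over such distances $\rho$ and $|g_r'|$ change by factors $1+O(t)$.

It follows that $K(r+h)\setminus K(r)$ is the image under $g_r$ of a region $0<x\le T(\theta)$, where
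$$T(\theta)\asymp E(\theta):=a\,|g_r'(i\theta)|^{-1-\eta}\asymp\delta\rho^{-1-\eta}\lesssim t\rho .\tag{15}$$
For $\beta=2$, (13) gives more precisely $T=(L+o(1))E$.

Divide the circle into $p=\lceil\int d\theta/2E\rceil\asymp1/\delta$ arcs of equal weight for the measure $d\theta/2E$. By (15), $E$ is constant up to a factor $1+o(1)$ on each arc. So $\epsilon_k=(1+o(1))E(\theta_k)$, and $|g_r'(\epsilon_k+i\theta_k)|=(1+o(1))|g_r'(i\theta_k)|$. Take as bumps the parts of the layer above these arcs. They satisfy rule 1 with $\mathcal C=1$, rule 2 with a fixed $M$, and rule 3 with the factor $1+o(1)$.

*The steps.* Let $a^2=\lambda_0m^\gamma$ and $\nu=2\eta+D$. Suppose that $m^{1+\gamma}\asymp r^\nu$ at the current layer. Then $\delta^2\asymp\mu/m$, and
$$\delta\asymp r^{-[2(1+\eta)+\gamma(2-D)]/[2(1+\gamma)]},\qquad\tau^{2+\eta}\asymp r^{-(2-D)(2+\eta)/\eta}.$$
So (14) holds exactly when
$$(2-D)\,[2(2+\eta)+\gamma(4+\eta)]<2\eta(1+\eta).$$
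By (10) this is the hypothesis $D>D_*$.

Moreover $p/m\asymp\delta/\mu\asymp h/r=o(1)$. Over one layer, therefore,
$$\Delta(m^{1+\gamma})\asymp m^\gamma/\delta,\qquad\Delta(r^\nu)\asymp r^\nu\delta/\mu=\lambda_0m^\gamma/\delta .$$
For large $r$, the ratio of these increments lies in an interval $[c_1,c_2]\subset(0,\infty)$ that does not depend on the constants in the supposition. Start from $K(r_0)$ with $r_0$ large, and choose $m_0$ so that $m_0^{1+\gamma}/r_0^\nu\in[c_1,c_2]$. The ratio $m^{1+\gamma}/r^\nu$ then stays in this interval by induction. Since $h\gtrsim r^{-\eta}$, we have $r\to\infty$. This proves the first assertion.

*Small tolerance for $\beta=2$.* The argument above applies unchanged to any fixed finite sum $G=-\sum_jy_je^{-j\zeta}$, over odd $j>0$ with real $y_j$, that satisfies (12). For such a sum,
$$Y(\theta):=\operatorname{Im}G(i\theta)=\sum_jy_j\sin j\theta,\qquad L=Y'\cos\theta+bY\sin\theta .$$
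As $T=(L+o(1))E$, it suffices to make $L$ uniformly close to 1.

On $[0,\pi/2)$ the equation $L=1$ is solved by
$$Y_0(\theta)=\cos^b\theta\int_0^\theta\cos^{-1-b}\phi\,d\phi .$$
As $\theta\to\pi/2$ we have $Y_0\to1/b$, and hence $Y_0'\cos\theta\to0$. Choose $\theta_1$ close to $\pi/2$. Multiply $Y_0'$ by a smooth cutoff that falls from 1 to 0 on a very short interval after $\theta_1$, and integrate from 0. The resulting function is constant near $\pi/2$, and its $L$ is as close to 1 as we wish.

Extend this function by $Y(-\theta)=-Y(\theta)$ and $Y(\pi-\theta)=Y(\theta)$. The extension is smooth, so a long partial sum of its Fourier series has the required form and still has $L$ close to 1. Finally, $Y>0$ on $(0,\pi)$, because $(Y/\cos^b\theta)'=L/\cos^{1+b}\theta>0$ on $(0,\pi/2)$ and $bY(\pi/2)=L(\pi/2)>0$. ∎

The main conclusion is that the rules of layer growth force dimension 2 exactly when $\beta\le0$, whatever the coverage. On the line $\beta=0$ the particles are those of DLA, and any positive coverage already gives a cluster of positive density, with $S\gtrsim\mathcal C^2F^2$. The critical coverage sought in [6] is therefore zero.

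The constant in Theorem 1 does not depend on $\mathcal C$, so the theorem also applies to a decaying coverage. If all layers up to size $F$ have coverage at least $F^{-s}$, then $S\gtrsim F^{2-2s}$. A fixed size model can show the measured DLA exponent only if its coverage decays as a power, with $s>0.14$.

For $\beta=2$ the optimal bound is
$$D_*=2-\frac4{6+5\gamma}.$$
It equals $4/3$ for a fixed step and $18/11\approx1.636$ for the inflation used in [4]. In the present formulation the value 1.37 reported at $\mathcal C=0.1$ thus cannot be asymptotic. For $\gamma=2$ the bound is $7/4$, above the measured dimension of DLA. For $\gamma=5$ it is $58/31\approx1.871$, so $D>1.85$ holds at every positive coverage. With $\gamma=1$, the same conclusion holds for all $\beta\le0.9$.

Reference [5] regarded the form of the inflation as unimportant. If the dimension were indeed independent of $\gamma$, Theorem 2 would give $D=2$. Theorem 3 shows, however, that the guaranteed dimension does depend on $\gamma$. This is in line with the argument of Ball and Somfai [17] that the scaling of the cutoff affects the exponents. Theorem 3 also shows that the conjecture $D=2$ at $\beta=2$, $\mathcal C=1$ fails once the thickness $a_n|\nabla P|$ of a layer may carry a fixed relative error, however small. For $\gamma=1$, rules 1–3 do not even imply the value 1.85.

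Several questions remain open. The patterns of Theorem 3 use flat cells with tuned heights, so they do not determine $D$ for semicircles placed at random when $\beta>0$. We have not proved that reading the field at the foot of a bump, as the simulations do, keeps (1) valid with a fixed $M$. Our results do not cover growth with surface tension. Finally, the separation from DLA now rests on a proof on the parallel side, but the inequality $D<2$ for DLA itself is still known only numerically.

**References**

[1] B. Shraiman and D. Bensimon, Phys. Rev. A **30**, 2840 (1984).

[2] T. A. Witten and L. M. Sander, Phys. Rev. Lett. **47**, 1400 (1981).

[3] B. Davidovitch, A. Levermann and I. Procaccia, Phys. Rev. E **62**, R5919 (2000).

[4] F. Barra, B. Davidovitch, A. Levermann and I. Procaccia, Phys. Rev. Lett. **87**, 134501 (2001).

[5] F. Barra, B. Davidovitch and I. Procaccia, Phys. Rev. E **65**, 046144 (2002).

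[6] H. G. E. Hentschel, A. Levermann and I. Procaccia, Phys. Rev. E **66**, 016308 (2002).

[7] A. Levermann and I. Procaccia, arXiv:cond-mat/0305521.

[8] J. Mathiesen, I. Procaccia, H. L. Swinney and M. Thrasher, arXiv:cond-mat/0512274.

[9] H. Kesten, J. Phys. A **20**, L29 (1987).

[10] L. Carleson and N. Makarov, Commun. Math. Phys. **216**, 583 (2001).

[11] I. Losev and S. Smirnov, arXiv:2307.14931.

[12] M. B. Hastings and L. S. Levitov, Physica D **116**, 244 (1998).

[13] G. M. Goluzin, *Geometric Theory of Functions of a Complex Variable* (AMS, 1969); Ch. Pommerenke, *Univalent Functions* (Vandenhoeck & Ruprecht, 1975).

[14] T. C. Halsey, Phys. Rev. Lett. **59**, 2067 (1987).

[15] N. G. Makarov, Proc. London Math. Soc. **51**, 369 (1985).

[16] S. D. Howison, Proc. Roy. Soc. Edinburgh A **102**, 141 (1986).

[17] R. C. Ball and E. Somfai, Phys. Rev. Lett. **89**, 135503 (2002).
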